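\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}

\begin{document}
\title{Optimal Entangling Power of Bosonic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much entanglement between one vertex and the rest of a Bose-Hubbard graph can be generated by switching a uniform tunneling on and off. If $N\ge L$ bosons start on one vertex of any connected graph with $L\ge3$ vertices, we prove that the absolute maximum $\log(N+1)$ is reached exactly. If they start uniformly distributed, the entanglement cannot exceed $\log\min_{0<z\le1}z^{-N/m}(1+z+\dots+z^N)$, where $m$ is the size of the orbit of the vertex under the graph automorphisms. This bound is attained at every filling for all vertex-transitive graphs and for almost all graphs. It is also attained at unit filling for all graphs with three or four vertices, and at filling $\nu\ge9L$ for every connected graph. In the last case every automorphism-invariant state can be prepared.
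\end{abstract}
\maketitle

\section{Introduction}

The entangling power of a quantum evolution measures its value as a source of entanglement \cite{ep}. For bosons in a lattice the natural subsystems are the modes \cite{modes}, and the simplest controls act on all sites at once. One would like to know the largest mode entanglement that such controls can produce, and how it depends on the lattice.

Giorda and Zanardi \cite{GZ} posed this problem for the Bose-Hubbard model on a rooted graph. They simulated a single tunneling pulse on the fourteen connected rooted graphs with $L=3,4$ vertices and $N=L$ particles, and gave perturbative formulas at strong interaction. With all particles initially on the root, they always found more than $99\%$ of the maximal entanglement. With one particle per site, only some of the graphs came close to the maximum.

Later work on graphs dealt with ground states or harmonic couplings \cite{later}. Modulated tunneling has been used to entangle two modes \cite{two}. Universal control of bosons is known for the double well with an adjustable offset \cite{GZL} and for optical superlattices \cite{Hu}, but these controls treat the sites unequally. For globally driven qubits, almost all graphs are universal \cite{Mao}, although some asymmetric graphs have hidden symmetries that prevent universality \cite{Garg}. Automorphisms have also been used to bound ground-state entanglement in spin systems \cite{Sur}. To our knowledge the optimization problem of Ref.~\cite{GZ} has not been solved for any infinite family of graphs.

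In this paper we keep the Hamiltonian, the initial states and the entanglement measure of Ref.~\cite{GZ}, and allow the tunneling to be switched more than once. We find the exact optimum for the localized state on every connected graph. For the uniform state we find a bound valid on every graph, and we prove that it is the exact optimum in the cases listed in the abstract. The bound applies to single pulses as well. Our attainability results concern finite pulse sequences, whose length we do not estimate.

Sections II and III introduce the model and the subspaces attached to a graph. Section IV defines the entangling power. Section V states and proves the results, and Sec.~VI summarizes them.

\section{The Bose-Hubbard model}

Let $\Gamma=(V,E)$ be a connected simple graph with $V=\{0,\dots,L-1\}$. We write $A$ for its adjacency matrix, $k_i$ for the degrees, and $D=\mathrm{diag}(k_i)$. Throughout, $N\ge L\ge3$. The Hamiltonian is
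\begin{equation}
H(\varepsilon,\tau)=\varepsilon W+\tau K,\qquad
W=\sum_i n_i^2,\qquad K=\sum_{i,j}A_{ij}c_i^\dagger c_j .
\end{equation}
We represent states by homogeneous polynomials of degree $N$, with $c_i^\dagger=x_i$, $c_i=\partial_i$ and $\ket{\vec n}=\prod_i x_i^{n_i}/\sqrt{n_i!}$. The \emph{type} of a monomial is the list of its nonzero exponents in decreasing order.

Let $\cA$ be the unital associative algebra generated by $K$ and $W$, and let $\fg\subset\cA$ be the complex Lie algebra they generate. Both are closed under the adjoint. Hence $\cA$ contains the spectral projectors of its Hermitian elements and the orthogonal projector on the kernel of any of its elements.

A hop from a site with $a$ particles to a site with $a'$ particles changes $W$ by $2d$, where $d=a'-a+1$. We call $d$ the \emph{index} of the hop and use the standard frequency decomposition
\begin{equation}
K=\sum_d K_d,\qquad [W,K_d]=2dK_d,\qquad K_d^\dagger=K_{-d}.
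\end{equation}
Each $K_d$ is a polynomial in $\mathrm{ad}\,W$ applied to $K$, so it lies in $\fg$. Different hops can share an index, and different types can share a value of $W$. Most of the work below goes into overcoming these degeneracies.

\section{Graphs and Hamiltonians}

The root is the vertex $0$. Let $G$ be the automorphism group of the unrooted graph, $O$ the orbit of the root, and $m=|O|$. We denote by $\cI$ the space of $G$-invariant states. It is spanned by the \emph{orbit sums}, i.e., the sums of the distinct $G$-images of a monomial, and it is preserved by $\cA$.

The largest eigenvalue of $A$ is simple and has a unit eigenvector $\phi$ with positive entries. Put
\begin{equation}
y=\sum_i\phi_ix_i,\qquad \partial_\phi=\sum_i\phi_i\partial_i,\qquad
\Omega=y^N,\qquad \cM=\cA\,\Omega\subset\cI .
\end{equation}
The condensate $\Omega$ spans the top eigenspace of $K$, so $\ket\Omega\bra\Omega\in\cA$. Therefore $\cA$ contains every operator supported on $\cM$. All coefficients of $\Omega$ are positive. At integer filling $\nu=N/L$ the state $\ket{\nu\cdots\nu}$ spans the lowest eigenspace of $W$. It is thus proportional to a spectral component of $\Omega$, and it lies in $\cM$.

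Finally, let $P\in\cA$ project on the top eigenspace $\cL$ of $W$. We identify $\cL$ with $\mathbb C^L$ through the states $e_j$ that have all particles on $j$. The vectors $Ke_j$ are mutually orthogonal, and
\begin{equation}\label{deg}
PK^2P=ND .
\end{equation}

\section{Mode entanglement}

Since $N$ is fixed, the reduced state of the root is diagonal. Its von Neumann entropy is $e^{(0)}=-\sum_{n=0}^Np_n\log p_n$, where $p_n$ is the probability that $n_0=n$. The entangling power $EP^{(0)}$ of Ref.~\cite{GZ} is the largest value of $e^{(0)}/\log(N+1)$ during one pulse of $H(\varepsilon,\tau)$.

Fix any $\varepsilon\ne0$ and $\tau\ne0$. A \emph{switching sequence} is a finite product of factors $e^{-itH(\varepsilon,\tau)}$ and $e^{-itH(\varepsilon,0)}$ with $t\ge0$. We define
\begin{equation}
EP^*(\psi_{in})=\sup_{\text{switching sequences}}\ \frac{e^{(0)}}{\log(N+1)} .
\end{equation}
The initial states are $\ket{N0\cdots0}$ and $\ket{\nu\cdots\nu}$. By Lemma 1 below, switching reaches every state that arbitrary controls $\varepsilon(t),\tau(t)$ reach from them. So $EP^*$ is the optimum over all uniform controls, and it does not depend on $\varepsilon$ and $\tau$.

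The result for the uniform state involves the constant
\begin{equation}\label{C}
C(N,m)=\min_{0<z\le1}\frac{1+z+\dots+z^N}{z^{N/m}} .
\end{equation}
For $m\le2$ the inequality of arithmetic and geometric means gives $C=N+1$. For $m\ge3$ the function is increasing at $z=1$, so $C<N+1$. This constant governs the cap-set bound \cite{EG}, and its relation to marginal entropies is known in the theory of tensors \cite{CVZ}.

We use the following theorem of Lov\'asz and Sauermann (\cite{LS}, Theorem 1.4 and Lemma 3.2), which extends the case $m=3$ of Refs.~\cite{KSS}. \emph{For $m\ge3$ there is a permutation-symmetric probability distribution $\pi$ on the $m$-tuples of nonnegative integers with sum $N$ whose one-coordinate marginal has entropy $\log C(N,m)$.} For $m=2$ the uniform distribution has the same property.

For $m\ge2$, place such tuples on $O$ and leave the other sites empty. The state
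\begin{equation}\label{target}
\Psi=\sum_{\vec n}\sqrt{\pi(\vec n)}\,\ket{\vec n}
\end{equation}
belongs to $\cI$ and has $e^{(0)}=\log C(N,m)$. For $m=1$ the same holds for $\Psi\propto\sum_n\ket n\otimes\ket{\chi_{N-n}}$, where the $\chi_{N-n}$ are normalized permutation-symmetric states of the other sites. The question is whether the dynamics can reach $\Psi$.

\section{Results}

\noindent\textbf{Theorem 1.} \emph{On every connected rooted graph with $N\ge L\ge3$, some switching sequence takes $\ket{N0\cdots0}$ to a state with $p_n=1/(N+1)$ for all $n$. Thus $EP^*(\ket{N0\cdots0})=1$.}

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $N=\nu L$. Every evolution of $\ket{\nu\cdots\nu}$ under $H(\varepsilon(t),\tau(t))$ satisfies $e^{(0)}\le\log C(N,m)$. A switching sequence attains this value, so that}
\begin{equation}\label{main}
EP^*(\ket{\nu\cdots\nu})=\frac{\log C(N,m)}{\log(N+1)},
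\end{equation}
\emph{in each of the following cases:}
\begin{enumerate}
\item[(i)] \emph{$\Gamma$ is vertex-transitive;}
\item[(ii)] \emph{$e_0$ is a linear combination of words in $A$ and $D$ applied to the all-ones vector $\mathbf 1$;}
\item[(iii)] \emph{$\nu\ge9L$;}
\item[(iv)] \emph{$\nu=1$ and $L\le4$.}
\end{enumerate}

Condition (ii) holds whenever no other vertex has the degree of the root. It also holds for every root of almost every graph. Indeed, the vectors $A^s\mathbf 1$ span $\mathbb C^L$ for a fraction of the graphs on $L$ vertices that tends to one \cite{OT}. Cases (i) and (iii) follow from a stronger statement.

\medskip
\noindent\textbf{Theorem 3.} \emph{If $\Gamma$ is regular, switching sequences take $\ket{\nu\cdots\nu}$ to every state that is symmetric under all permutations of the sites. If $\Gamma$ is arbitrary and $\nu\ge9L$, they take it to every $G$-invariant state.}

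\medskip
We first prove the upper bound and compare it with Ref.~\cite{GZ}. Subsections B--E treat $N\ge4$. Subsection F covers $N=L=3$, and Subsection G completes case (iv).

\subsection{The upper bound and the small graphs}

The evolved state stays in $\cI$. All sites of $O$ therefore have the same mean occupation, and $\langle n_0\rangle\le N/m$. For $0<z\le1$, Gibbs' inequality gives
\begin{equation}\label{gibbs}
e^{(0)}\le\log\sum_{n=0}^Nz^n-\langle n_0\rangle\log z
\le\log\Big(z^{-N/m}\sum_{n=0}^Nz^n\Big).
\end{equation}
This is the bound of Theorem 2. For the graphs of Ref.~\cite{GZ} at unit filling, Eq.~(\ref{main}) evaluates as follows.
\begin{center}
\begin{tabular}{lccc}
\hline
rooted graph & $N=L$ & $m$ & $EP^*$\\
\hline
path, either root & 3 & 1 or 2 & 1\\
triangle & 3 & 3 & 0.926\\
star rooted at a leaf & 4 & 3 & 0.929\\
square, complete graph & 4 & 4 & 0.835\\
the other eight & 4 & 1 or 2 & 1\\
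\hline
\end{tabular}
\end{center}
Reference \cite{GZ} reports $0.92$ ($N=3$) and $0.83$ ($N=4$) at $\varepsilon=0$. On the triangle, the square and the complete graph these values are already within about $0.01$ of the optimum, which explains why interactions gave little gain there. The four graphs with the largest reported values, called $\Gamma_0,\Gamma_5,\Gamma_{10},\Gamma_{11}$ in that paper, are exactly those with $m=1$.

For any vertex-transitive graph at unit filling, the choice $z=1/2$ gives $C<4$. The uniform state then never yields more than two bits, while the localized state yields $\log_2(L+1)$.

Interactions are necessary in Theorem 1. At $\varepsilon=0$ the distribution $p_n$ is binomial, so $e^{(0)}\le\frac12\log N+O(1)$.

Repeated switching is in general necessary in Theorem 2. Suppose that $m\ge2$ and that $O$ contains no edge. Attaining the bound forces $\langle n_0\rangle=N/m$, so all particles are on $O$ and $\langle K\rangle=0$. For a single pulse with $\varepsilon\ne0$, energy conservation then makes $\langle W\rangle$ minimal, which means that the state is the unentangled initial one. For $\varepsilon=0$ the mean occupations stay equal to $\nu<N/m$. Thus no single pulse attains the bound.

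\subsection{From the algebra to switching sequences}

For a projector of rank one, statements of the following kind are known \cite{GS}. Here $P$ has rank $L$.

\medskip
\noindent\textbf{Lemma 1.} \emph{Every $\Phi\in\cA P$ with $\Phi^\dagger\Phi=P$ is the restriction to $\cL$ of a switching sequence. Any unit vector of $\cM$ can be taken to any other by a switching sequence.}

\smallskip
\noindent\emph{Proof.} Let $\cT$ be the space of all $T\in\fg$ with $T=(1-P)TP$. We first show that $\cT=(1-P)\cA P$.

The space $\cT$ contains $K_{1-N}=KP$. For $T\in\cT$ and $|d|<N-1$ we have $[K_d,T]=K_dT$ and $[W,T]=(W-N^2)T$. So $\cT$ is stable under left multiplication by these $K_d$ and by the spectral projectors of $W$. It is also stable under
\[
\{X,Y,Z\}=[[X,Y^\dagger],Z]=XY^\dagger Z+ZY^\dagger X .
\]
In particular it contains all $T(T^\dagger T)^s$. If $T$ is injective on $\cL$, it therefore contains the isometry $T(T^\dagger T)^{-1/2}$.

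Both $KP$ and $K_{2-N}(1+K_0)KP$ are injective on $\cL$. The second one maps $e_j$ to a nonnegative combination of monomials of type $(N-2,1,1)$ with $N-2$ particles on $j$. This combination is nonzero because $\Gamma$ is connected and $L\ge3$. Hence $\cT$ contains two isometries whose ranges lie in different eigenspaces of $W$.

We claim that $\cT$ is stable under right multiplication by $Y^\dagger Z$ for all $Y,Z\in\cT$. We may assume that the ranges of $Y$ and $Z$ lie in one eigenspace of $W$. One of the two isometries, say $I$, then satisfies $Y^\dagger I=0$, so $IY^\dagger Z=\{I,Y,Z\}\in\cT$. If $T\in\cT$ and $I^\dagger T=0$, then
\[
TY^\dagger Z=\{T,I,IY^\dagger Z\}\in\cT .
\]
This applies to the other isometry $I'$, and we can repeat the last step with $I'$ in place of $I$. Every $W$-component of an element of $\cT$ is orthogonal to $I$ or to $I'$, so the claim follows.

A word in $W$ and the $K_d$, applied to $\cL$, can be cut at each return to $\cL$. Each complete excursion has the form $(KP)^\dagger Z$ with $Z\in\cT$, and a final incomplete excursion belongs to $\cT$. Hence $\cT=(1-P)\cA P$.

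Write $\cA$ as a direct sum of full matrix algebras, and consider a summand of size $s$ in which $P$ has rank $r>0$. Then $r<s$, because $KP=(1-P)KP$ is injective on $\cL$. The two off-diagonal blocks of this summand lie in $\fg$, and they generate $\mathfrak{sl}(s)$. So the real Lie algebra generated by $iH(\varepsilon,\tau)$ and $iH(\varepsilon,0)$ contains $\mathfrak{su}(s)$ for each such summand separately.

The isometries $\Phi$ form a product of complex Stiefel manifolds. It is compact and connected, and these algebras span its tangent spaces. The two Hamiltonian flows preserve its volume. Lobry's theorem \cite{Lobry} states that bracket-generating, volume-preserving vector fields on a compact connected manifold join any two points by finitely many forward flows. This proves the first assertion.

The operators on $\cM$ form one of the summands considered, since $P\Omega\ne0$. The same argument on the unit sphere of $\cM$ proves the second assertion. \hfill$\square$

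\subsection{The localized state}

\noindent\textbf{Lemma 2.} \emph{For $0\le n\le N-1$, the operator $B_n:x_j^N\mapsto x_j^n\sum_{i\sim j}x_i^{N-n}$ belongs to $\cA P$. In particular $A=B_0\in P\cA P$.}

\smallskip
\noindent\emph{Proof.} We descend from $B_{N-1}=KP/N$. On $x_j^nx_i^{N-n}$ the hop $j\to i$ has index $d=N-2n+1$. The hop $i\to j$ has index $2n-N+1$, and the hops to empty sites have indices $1-n$ and $1-N+n$. Therefore
\[
K_dB_n=nB_{n-1}+\delta_{2n,N}\,nB_{n+1}+\delta_{3n,2N}\,(N-n)S .
\]
Only the last term is an obstacle. It occurs for $N=3t$ and $n=2t$, where
\[
Sx_j^N=x_j^{2t}s_j,\qquad s_j=\sum_{i\sim j}\ \sum_{l\sim i,\,l\ne j}x_i^{t-1}x_l .
\]

Let $t\ge3$. Then $K_{t+2}B_{2t-1}=0$, while $x_j^{2t}s_j=K_{-t-2}(x_j^{2t+1}g)/(2t+1)$ for a suitable $g$. For $t\ge4$, take $g$ to be $s_j$ with the exponent $t-1$ replaced by $t-2$. For $t=3$, take the sum of $x_ix_l$ over the edges of $\Gamma-j$ that contain a neighbor of $j$. So the range of $S$ is orthogonal to $\ker K_{t+2}$, and the projector on this kernel isolates $B_{2t-1}$.

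Let $t=2$. Then $K_0B_3=K_4B_3=0$. Let $K'$ be the hopping on $\Gamma-j$, and put $\ell=\sum_{i\sim j}x_i$ and $g=\ell^2-\sum_{i\sim j}x_i^2$. Then $2s_j=2\ell K'\ell-K'g$. Keeping the square-free monomials in this identity gives
\[
2x_j^4s_j=\tfrac25K_{-4}(x_j^5K'\ell)-K_0(x_j^4g).
\]
So the projector on $\ker K_0\cap\ker K_4=\ker(K_0^2+K_4^\dagger K_4)$ isolates $B_3$. \hfill$\square$

\medskip
\noindent\emph{Proof of Theorem 1.} By Lemma 1 it suffices to find an isometry $\Phi\in\cA P$ such that $\Phi e_0$ has a uniform root distribution. By Lemma 2 and Eq.~(\ref{deg}), $\cA P$ contains the operators
\[
R_ne_j=k_j^{-1/2}\sum_{i\sim j}\ket{n_j=n,\ n_i=N-n},\qquad 1\le n\le N-1 .
\]
They satisfy
\begin{equation}\label{gram}
R_n^\dagger R_{n'}=\delta_{n,n'}P+\delta_{n+n',N}\,D^{-1/2}AD^{-1/2}.
\end{equation}
Let $U$ be a unitary on $\cL$ in the algebra generated by $A$ and $D$, to be chosen below. Put
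\[
\alpha=|U_{00}|^2,\qquad \beta=\sum_{i\sim0}|U_{i0}|^2/k_i ,
\]
so that $\alpha+\beta\le1$. We build $\Phi$ from three kinds of branches. By Eq.~(\ref{gram}) each branch is an isometry.

(a) The branch $U$ gives $n_0=N$ with probability $\alpha$, and $n_0=0$ otherwise.

(b) If $N=2c$ is even, the branch $(R_c+e^{i\pi/3}R_{c+1}+e^{-i\pi/3}R_{c-1})/\sqrt3$ gives $n_0=c-1,c,c+1$ with probability $1/3$ each.

(c) There remain $N'$ values in $\{1,\dots,N-1\}$, where $N'=N-1$ for odd $N$ and $N'=N-4$ for even $N$. They form pairs $\{n,N-n\}$. For each pair take the branch $(\cos\vartheta\,R_n+i\sin\vartheta\,R_{N-n})U$. For each neighbor $l$ of the root, the amplitudes of the two states on the edge $\{0,l\}$ are a unitary image of $(U_{00}/\sqrt{k_0},\,U_{l0}/\sqrt{k_l})$. Hence $p_n+p_{N-n}=\alpha+\beta$, and otherwise the root is empty. The two probabilities are exchanged as $\vartheta$ goes from $0$ to $\pi/2$, so we can choose $\vartheta$ to make them equal.

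Different branches involve different types. Their ranges are therefore orthogonal, and their contributions to $p_n$ add. Let $\Phi$ be their sum, with squared coefficients
\[
\frac1{(N+1)\alpha},\qquad\frac3{N+1},\qquad\frac2{(N+1)(\alpha+\beta)}
\]
for the kinds (a), (b), (c). Each value $n_0=1,\dots,N$ then has weight $1/(N+1)$, and
\[
\Phi^\dagger\Phi=\frac{N+f(U)}{N+1}\,P,\qquad
f(U)=\Big(\frac1\alpha-1\Big)+N'\Big(\frac1{\alpha+\beta}-1\Big).
\]
If $f(U)=1$, then $\Phi$ is an isometry and also $p_0=1/(N+1)$. Since $f$ vanishes at the identity, it suffices to join the identity to some $U$ with $f(U)\ge1$ by a path on which $\alpha>0$.

Suppose the root has $r\ge1$ neighbors of degree one. Let $Y=P_1A$, where $P_1$ projects on the vertices of degree one. Then $(Y+Y^\dagger)^2e_0=re_0$, and $U=e^{i\theta(Y+Y^\dagger)}$ has $\alpha=\cos^2(\theta\sqrt r)$. At $\alpha=1/2$ we have $f\ge1$.

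Otherwise $\beta\le(1-\alpha)/2$ for every $U$. Take $U=e^{i\theta J}$ with $0\le\theta\le\pi$, where $J$ projects on $\ker(D-A)=\mathbb C\mathbf1$. Along this path $\alpha$ decreases to $(1-2/L)^2>0$. For $L\le6$ the final value is below $1/2$, so $f>1$. For $L>6$, using $N'\ge L-4$, the endpoint satisfies
\[
f\ge(1-\alpha)\Big(1+\frac{N'}2\Big)\ge\frac{2(L-1)(L-2)}{L^2}>1 .
\]
This proves the theorem. \hfill$\square$

\medskip
Case (ii) of Theorem 2 now follows. The space $\cM$ contains $JP\Omega$, a nonzero multiple of $\mathbf 1$, and it is stable under $A,D\in P\cA P$. It therefore contains $e_0$, which forces $m=1$. It also contains the maximally entangled state $\Phi e_0$, and Lemma 1 applies.

\subsection{Invariant subspaces and regular graphs}

To prove Theorem 3 we must exclude invariant subspaces orthogonal to $\cM$. We show that every invariant subspace involves configurations in which all sites but one are lightly occupied.

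Let $\Pi_s$ be the orthogonal projector on the states with $2s$ or $2s+1$ particles in the mode $\phi$. Its range consists of the polynomials $y^{2s}g$ with $\partial_\phi^2g=0$.

\medskip
\noindent\textbf{Lemma 3.} \emph{Every $\Pi_s$ belongs to $\cA$.}

\smallskip
\noindent\emph{Proof.} Expand $W-N=\sum_ix_i^2\partial_i^2$ in eigenmodes of $A$, and decompose it into eigenoperators of $\mathrm{ad}\,K$. All components lie in $\cA$. The lowest possible frequency is $2\lambda_{\min}-2\lambda_{\max}$, where $\lambda_{\min},\lambda_{\max}$ are the extreme eigenvalues of $A$. Its component is
\[
T=q\,\partial_\phi^2,\qquad q=\sum_i\phi_i^2\xi_i^2 ,
\]
where $\xi$ is the projection of the vector $x$ on the lowest eigenspace of $A$. We have $q\ne0$ and $\partial_\phi q=0$. Hence $T^s=q^s\partial_\phi^{2s}$ has the same kernel as $\partial_\phi^{2s}$. The projector on this kernel is $\Pi_0+\dots+\Pi_{s-1}$. \hfill$\square$

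\medskip
\noindent\textbf{Lemma 4.} \emph{Let $F\ne0$ be a space of states invariant under $W$ and all $\Pi_s$.}

\emph{(a) Some element of $F$ contains a monomial with $n_i\le2L-3$ for all $i\ne0$.}

\emph{(b) If $\Gamma$ is regular and $F$ consists of symmetric polynomials, some element of $F$ contains a monomial with $n_0\ge N-1$.}

\smallskip
\noindent\emph{Proof.} Consider nonzero homogeneous polynomials $g$ in a given set of $r$ variables. Call $g$ \emph{flat} if it is an eigenvector of $W$ and $\partial_\phi^2g=0$. If $\partial_\phi^2$ annihilates a polynomial, it also annihilates the leading coefficient of that polynomial with respect to any variable. So the leading coefficient of a flat polynomial is flat in the remaining variables.

Let $h$ be the largest power of $x_0$ that occurs in $F$, and let $F_0\neq0$ be the space of coefficients of $x_0^h$. This space is $W$-invariant. Moreover $F$ is spanned by elements $y^{2s}g$ with $\partial_\phi^2g=0$. Since $\phi_0\ne0$, the coefficient of $x_0^h$ in such an element is zero or a multiple of the leading coefficient of $g$. Hence $\partial_\phi^2F_0=0$, and $F_0$ contains a flat polynomial of degree $N-h$ in $L-1$ variables.

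For (a), we show by induction that a flat $g$ in $r$ variables has all exponents at most $2r-1$. This is clear for $r=1$. Suppose that $g$ has degree $a\ge2r$ in some variable, say $x_1$, and take a monomial $x^\mu$ of $g$ with $\mu_1=a$. The induction hypothesis, applied to the leading coefficient, gives $\mu_i\le2r-3\le a-3$ for $i\ne1$.

Any other monomial that contributes to $x^\mu/x_1^2$ in $\partial_\phi^2g$ arises from $\mu$ by moving one or two particles away from site $1$. This changes $W$ by
\[
2(\mu_i-a+1),\qquad4(\mu_i-a+2),\qquad\text{or}\qquad 2\mu_i+2\mu_l-4a+6 .
\]
All three numbers are negative, so none of these monomials occurs in $g$. Thus $\partial_\phi^2g\ne0$, a contradiction.

For (b), we show by induction on $r$ that a symmetric flat $g$ has degree $b\le1$. Again $r=1$ is clear. For $r>1$ the leading coefficient of $g$ is symmetric and flat, so it has degree at most one. If $b\ge2$, then $g$ contains the type $(b)$ or $(b-1,1)$. Neither type shares its value of $W$ with another partition of $b$. So $g$ is a multiple of the sum of all monomials of one type. This sum has positive coefficients and is not annihilated by $\partial_\phi^2$, a contradiction. Hence $N-h\le1$. \hfill$\square$

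\medskip
\noindent\emph{Proof of Theorem 3 for regular graphs.} Now $\phi$ is constant, so the Hermitian operators $W$ and $\Pi_s$ preserve the space $\Lambda$ of symmetric polynomials. By Lemma 3 they preserve $\Lambda\cap\cM$, and hence also its orthogonal complement $F$ in $\Lambda$. If $F\ne0$, Lemma 4(b) and $W$-invariance show that $F$ contains the sum of all monomials of type $(N)$ or of type $(N-1,1)$. Neither sum is orthogonal to $\Omega\in\Lambda\cap\cM$. Thus $\Lambda\subset\cM$, and Lemma 1 applies. \hfill$\square$

\medskip
For a vertex-transitive graph $O=V$, so $\Psi\in\Lambda$. This proves case (i) of Theorem 2.

\subsection{Arbitrary graphs}

We prove that $\cM=\cI$ if $N>3b_*$, where $b_*=3L(L-1)$. With Lemma 1, this completes Theorem 3 and case (iii) of Theorem 2. The idea is to use one heavily occupied site as a reservoir that labels all the other sites.

For $b\le b_*$ let $\cH_b$ be spanned by the polynomials $x_j^{N-b}g$, where $j$ is any vertex and $g$ has degree $b$ in the other variables. Call a map $\cH_b\to\cH_{b'}$ \emph{available} if it is the restriction of an element of $\cA$. We describe such maps by their action on $g$, and always assume $b,b'\le b_*$.

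On $\cH_b$, hops that do not involve the reservoir $j$ have $|d|\le b-1$. Hops out of $j$ have $d\le2b+1-N\le-b$, and hops into $j$ have $d\ge N-2b+1>b$. Let $v$ be the indicator vector of the neighbors of $j$. Separating the three ranges of $d$ shows that three maps are available: the hopping $K'$ on $\Gamma-j$, multiplication by $v\cdot x$, and $v\cdot\partial$.

A commutator with $K'$ replaces $v$ by $\pm A'v$, where $A'$ is the adjacency matrix of $\Gamma-j$. So $u\cdot x$ and $u\cdot\partial$ are available for $u=\sum_{s=0}^{L-2}(A')^sv$. This vector depends on $j$, and all its entries are positive because $\Gamma$ is connected. Splitting these two maps according to the change of $W$, we find that
\[
E_{a',a}=\sum_{i\ne j}u_i^{|a'-a|}\,\big(x_i^a\mapsto x_i^{a'}\big)
\]
is available for $a'=a\pm1$. Here the $i$th term annihilates monomials whose exponent at $i$ differs from $a$. The identity $[E_{a'+1,a'},E_{a',a}]=E_{a'+1,a}$ for $a'>a$, and its analogue for lowering, extend this to all $a'\ne a$.

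Fix a configuration $\vec n$ with $n_i\le2L-3$ for $i\ne0$. We construct its orbit sum in $\cM$. Give the vertices $i\ne0$ the distinct labels $a_i=2L-1+i\le3L-2$. Let $\vec a$ be the configuration with these occupations and with the remaining particles on $0$. Apply $\prod_iE_{a_i,0}$ to $P\Omega=\sum_j\phi_j^Nx_j^N\in\cM$. The result is a positive combination of all $L!$ permutations of $\vec a$.

Next perform one test for each edge of $\Gamma$.
\begin{itemize}
\item For an edge $\{i,l\}$ with $i,l\ne0$, use the maps $E$ to change the occupations $a_i,a_l$ into $1,3L$. Apply $K_{3L}$, which can only move a particle from the first of these two sites to the second. Then change the occupations $0,3L+1$ back into $a_i,a_l$.
\item For an edge $\{0,i\}$, change $a_i$ into $1$. Apply the $K_d$ that moves a particle from a singly occupied site into the reservoir. Then change $0$ back into $a_i$.
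\end{itemize}
At each step the occupations being changed occur on exactly one site, and $b\le b_*$.

A test annihilates a configuration if the two sites concerned are not adjacent. Otherwise it multiplies the configuration by a positive number. The permutations that survive all tests map edges to edges, so they are exactly the automorphisms.

Finally apply $\prod_iE_{n_i,a_i}$. Since $n_i<2L$, no new occupation coincides with a label. We obtain a nonzero vector of $\cM\subset\cI$ supported on the orbit of $\vec n$. It is therefore a multiple of the orbit sum.

Now let $F$ be the orthogonal complement of $\cM$ in $\cI$. It is $\cA$-invariant. Its elements are $G$-invariant and orthogonal to all the orbit sums just constructed, so they contain none of these configurations $\vec n$. Lemmas 3 and 4(a) give $F=0$. \hfill$\square$

\subsection{$N=L=3$}

For $N\le4$ the value of $W$ determines the type. Each type component of $\Omega$ thus lies in $\cM$, and this gives a \emph{completion rule}: if all orbit sums of one type but one lie in $\cM$, so does the last.

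For the triangle the rule gives $\cM=\cI$ at once. For the path, Eq.~(\ref{deg}) gives both orbit sums of type $(3)$, and $K$ maps them to two of the three orbit sums of type $(2,1)$. So again $\cM=\cI$.

In the proof of Lemma 1, only the stability of $\cT$ under right multiplication used $N\ge4$. For $N=L=3$ the operator $K_1=K\ket{111}\bra{111}$ has rank one. Its repeated commutators with $W$, $K_0$ and $K_{\pm2}$ span all $\ket\chi\bra{111}$ with $\chi\in\cM$ orthogonal to $\ket{111}$. Hence $\mathfrak{sl}(\cM)\subset\fg$.

For both graphs $G$ acts irreducibly on the orthogonal complement of $\cL\cap\cM$ in $\cL$. Every element of $P\cA P$ is therefore a multiple of $P$ plus an operator $Y$ supported on $\cL\cap\cM$. For $T\in\cT$ we have $TY\in\mathfrak{sl}(\cM)$, so $TY\in\cT$. Thus Lemma 1 holds, and Theorems 2 and 3 follow.

It remains to check Theorem 1. For the triangle, $K_0B_2=2B_1+B_2$ and $K_2B_1=B_0$, so Lemma 2 and the construction after it apply. For the path rooted at the center, both $e_0$ and $\Psi$ lie in $\cM$. For the path rooted at an end, order the sites along the path. Take a unitary that is the identity on $\cM^\perp$ and maps $\ket{300}+\ket{003}$ to $\ket{201}+\ket{102}$. It belongs to $\cA$ and sends $\ket{300}$ to
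\[
\tfrac12\big(\ket{300}+\ket{201}+\ket{102}-\ket{003}\big),
\]
which is maximally entangled.

\subsection{$N=L=4$}

In every connected graph on four vertices the orbits are the degree classes. Cases (i) and (ii) thus cover $m=4$ and $m=1$. For $m=2,3$, let $[\lambda]$ be the sum of all monomials of type $\lambda$ in the variables of $O$. Since $\Psi$ is a combination of these sums, it suffices to show that they lie in $\cM$. By Eq.~(\ref{deg}), all orbit sums of type $(4)$ do.

Suppose first that $O$ is an edge. A direct computation gives, for $i\neq j$,
\[
\big(\tfrac13K_2K_{-2}-\tfrac14K_{-3}K_3\big)\,x_j^3x_i=(k_j-2A_{ij})\,x_j^3x_i .
\]
A spectral projector of this operator extracts $[3,1]$ from $B_1[4]$, and $K_{-1}[3,1]$ is a nonzero multiple of $[2,2]$.

In the remaining cases $O$ consists of the leaves of the star, the ends of the path, or the two nonadjacent vertices of the complete graph minus an edge. Let $\delta\in\{2,3\}$ be their mutual distance. Then $K_0^{\delta-1}B_3[4]$ is a positive multiple of $[3,1]$ plus a multiple of $B_3[4]$. Hence $[3,1]\in\cM$.

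Applying $B_2$ to the orbit sums of type $(4)$ and taking linear combinations gives all orbit sums of type $(2,2)$ on edges. For the path, $K_1K_{-2}K_0B_3[4]$ supplies in addition the one on pairs at distance two. The completion rule then gives $[2,2]$.

For the star, with center $c$, the type $(2,1,1)$ has three orbits, with $n_c=2,1,0$. The first two orbit sums are proportional to $K_{-2}B_3x_c^4$ and $K_{-2}[3,1]$. The completion rule gives $[2,1,1]$, which finishes the proof of Theorem 2.

\section{Conclusions}

We have studied the largest mode entanglement that uniform controls can generate in a Bose-Hubbard graph. The results are the following.

\begin{itemize}
\item For both initial states, switching the tunneling on and off at any fixed nonzero interaction is as powerful as arbitrary uniform control.

\item From the localized state the entangling power is exactly one on every connected graph with $N\ge L\ge3$.

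\item From the uniform state it is at most $\log C(N,m)/\log(N+1)$. Maximal entanglement is therefore impossible when the root is equivalent to two or more other vertices.

\item This value is attained for all vertex-transitive graphs, for almost all graphs, for all the systems of Ref.~\cite{GZ}, and for every graph at filling $\nu\ge9L$. In these cases the topology enters the optimum only through the orbit size $m$.

\item At filling $\nu\ge9L$ the invariant sector has no hidden symmetry on any connected graph, in contrast with globally driven qubits \cite{Garg}.
\end{itemize}

We have not decided whether Eq.~(\ref{main}) holds for every graph at unit filling. We also give no bound on the duration of the switching sequences, which would be needed for an implementation in optical lattices.

\begin{thebibliography}{99}
\bibitem{ep} P. Zanardi, C. Zalka, and L. Faoro, Phys. Rev. A \textbf{62}, 030301 (2000).
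\bibitem{modes} P. Zanardi, Phys. Rev. A \textbf{65}, 042101 (2002); A. P. Hines, R. H. McKenzie, and G. J. Milburn, quant-ph/0209122.
\bibitem{GZ} P. Giorda and P. Zanardi, \emph{Mode entanglement and entangling power in bosonic graphs}, quant-ph/0304151.
\bibitem{later} P. Giorda and P. Zanardi, quant-ph/0311058; F. Ghahhari, V. Karimipour, and R. Shahrokhshahi, quant-ph/0604098.
\bibitem{two} G. Watanabe, arXiv:0901.3850; P. Chattopadhyay, A. G. Kofman, and G. Kurizki, arXiv:2607.21441.
\bibitem{GZL} P. Giorda, P. Zanardi, and S. Lloyd, quant-ph/0308133.
\bibitem{Hu} H.-Y. Hu \emph{et al.}, \emph{Universal dynamics with globally controlled analog quantum simulators}, arXiv:2508.19075.
\bibitem{Mao} Mao, Yuan, Allcock, and Zhang (2025), as discussed in Ref.~\cite{Garg}.
\bibitem{Garg} R. Gargiulo, R. Menta, V. Giovannetti, and R. Zeier, \emph{Obstructions to universality in globally controlled qubit graphs}, arXiv:2604.18699.
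\bibitem{Sur} S. Sur, \emph{Automorphism-induced entanglement bounds in many-body systems}, arXiv:2604.11059.
\bibitem{EG} J. S. Ellenberg and D. Gijswijt, Ann. of Math. \textbf{185}, 339 (2017).
\bibitem{CVZ} V. Strassen, J. Reine Angew. Math. \textbf{413}, 127 (1991); M. Christandl, P. Vrana, and J. Zuiddam, arXiv:1709.07851.
\bibitem{LS} L. M. Lov\'asz and L. Sauermann, \emph{A lower bound for the $k$-multicolored sum-free problem in $\mathbb Z_m^n$}, Proc. London Math. Soc. \textbf{119}, 55 (2019), arXiv:1804.08837.
\bibitem{KSS} R. Kleinberg, W. Sawin, and D. Speyer, Discrete Anal. 2018:12; L. Pebody, Discrete Anal. 2018:13; S. Norin, Forum Math. Sigma \textbf{7}, e46 (2019).
\bibitem{OT} S. O'Rourke and B. Touri, SIAM J. Control Optim. \textbf{54}, 3347 (2016), arXiv:1511.05080.
\bibitem{GS} C. Godsil and S. Severini, Phys. Rev. A \textbf{81}, 052316 (2010).
\bibitem{Lobry} C. Lobry, \emph{Controllability of nonlinear systems on compact manifolds}, SIAM J. Control \textbf{12}, 1 (1974).
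\end{thebibliography}
\end{document}
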